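\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
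\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Convex regions and multiplicities of pairs of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mixed multiplicity, local ring, covolume, Brunn-Minkowski inequality}
\subjclass[2020]{Primary: 13H15; Secondary: 52A39, 52A40}

\begin{abstract}
For two $\fm$-primary graded sequences of ideals in an arbitrary Noetherian
local ring, we prove one covolume formula which computes the multiplicities
and mixed multiplicities of all the sequences obtained from them by sums and
products. As a consequence, a homogeneous inequality among these numbers holds
in general as soon as it holds for monomial ideals. We deduce an optimal
stability version of the Brunn-Minkowski inequality for multiplicities, and a
remainder term and an equality criterion for the Alexandrov-Fenchel inequality.
In every dimension greater than one, no such formula exists for three ideals.
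\end{abstract}

\maketitle

\section*{Introduction}
The aim of this note is to show that convex geometry describes exactly, and not
just up to inequalities, the multiplicities of the sums and products of two
ideals in a local ring.

Let $(R,\fm)$ be a Noetherian local ring of dimension $n\geq 1$. An
{\it $\fm$-primary graded sequence} $\fa_\bu$ consists of ideals
$\fa_1,\fa_2,\ldots$, each containing a power of $\fm$, with
$\fa_k\fa_l\subset\fa_{k+l}$. Its {\it multiplicity} is
$e(\fa_\bu)=\lim e(\fa_k)/k^n$, where $e(\fa_k)$ is the Samuel multiplicity.
For a domain with a so-called good valuation, Kaveh and Khovanskii \cite{KK}
attach to such a sequence, and more generally to a sequence of subspaces, a
convex region $\Gamma(\fa_\bu)$ in a cone $\cC\subset\RR^n$. Their main theorem
says that
\begin{equation}\label{eq-KK}
e(\fa_\bu)=n!\lim_{k\to\infty}\frac{\dim_\kk(R/\fa_k)}{k^n}
=n!\,\covol(\Gamma(\fa_\bu)),
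\end{equation}
where $\kk\subset R$ is a coefficient field and the {\it covolume} is the volume
of the complement in $\cC$. From this and the inclusion
$\Gamma(\fa_\bu)+\Gamma(\fb_\bu)\subset\Gamma(\fa_\bu\fb_\bu)$ they get the
Brunn-Minkowski inequality
\begin{equation}\label{eq-BM}
e(\fa_\bu\fb_\bu)^{1/n}\leq e(\fa_\bu)^{1/n}+e(\fb_\bu)^{1/n},
\end{equation}
which for ideals goes back to Teissier \cite{Tei} and Rees-Sharp \cite{RS}.

The inclusion is in general strict, so these regions do not record how two
ideals lie relative to each other. For instance, take the lowest term valuation
on $\mathbb{C}[[x,y]]$ for the degree lexicographic order. The ideals
$\fa=(x+y)+\fm^2$ and $\fb=(x-y)+\fm^2$ have the same region, yet
$e(\fa\fb)=6$ and $e(\fa^2)=8$. Mixed multiplicities are identified with mixed
covolumes in \cite{KK} only for monomial ideals.

We prove a formula which has no such loss and needs no hypothesis on $R$. By an
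{\it expression} $\Phi$ we mean anything built from two letters $X$, $Y$ by
finitely many sums and products, such as $X^3+XY+Y^2$. An expression can be
evaluated on ideals and on graded sequences. It can also be evaluated on convex
regions, if one reads a product as a Minkowski sum and a sum as the convex hull
of the union. For $\alpha\in\RR^n_{\geq0}$ let $\Delta(\alpha)$ be the part of
the positive orthant lying above the simplex with intercepts
$\alpha_1,\ldots,\alpha_n$, and put $\one=(1,\ldots,1)$. Our main result
(Theorem \ref{th-main}) is that {\it for any two $\fm$-primary graded sequences
$\fa_\bu,\fb_\bu$ there is a measure $\nu$ on $[0,1]^n$ such that}
\begin{equation}\label{eq-intro-main}
e(\Phi(\fa_\bu,\fb_\bu))
=n!\int\covol\,\Phi\big(\Delta(\one-t),\Delta(t)\big)\,d\nu(t)
\quad\text{\it for every expression }\Phi.
\end{equation}
The same measure turns all mixed multiplicities into mixed covolumes. Sequences
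of subspaces are allowed in every ring in which the limit in \eqref{eq-KK}
always exists (Proposition \ref{prop-subspace}). For two ideals the integral is
a finite sum with rational weights. Thus, numerically, any two $\fm$-primary
ideals can be diagonalized simultaneously: they are a positive combination of
pairs $(x_1^{\alpha_1},\ldots,x_n^{\alpha_n})$,
$(x_1^{\beta_1},\ldots,x_n^{\beta_n})$.

Conversely, for $n\geq2$ every such combination is, up to scale, a limit of
pairs of ideals in any given ring of dimension $n$. This determines all the
closed homogeneous constraints on the numbers $e(\Phi(\fa,\fb))$, and shows that
they do not depend on the ring (Corollary \ref{cor-transfer}). As an
application we strengthen \eqref{eq-BM} to
\begin{equation}\label{eq-intro-BM}
e(\fa_\bu\fb_\bu)^{1/n}\leq e(\fa_\bu+\fb_\bu)^{1/n}
+\big(e(\fa_\bu)+e(\fb_\bu)-e(\fa_\bu+\fb_\bu)\big)^{1/n},
\end{equation}
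and we show that in every ring this is the best possible homogeneous bound in
terms of the three numbers on the right (Corollary \ref{cor-BM}). It gives
stability for \eqref{eq-BM} with the optimal exponent and the optimal constant.
We also obtain a remainder term and an equality criterion for the
Alexandrov-Fenchel inequality, with arbitrary graded sequences in the remaining
$n-2$ arguments (Corollary \ref{cor-AF}).

One would like to have \eqref{eq-intro-main} for any number of ideals, perhaps
with more general cones and regions. Theorem \ref{th-three} settles this: in
every dimension $n\geq2$ it fails for three ideals. If only products are
allowed, it holds for all finite collections of ideals exactly when $n\leq2$.

We now describe the closest earlier work. Cutkosky \cite{Cut14} determined the
rings in which the limit in \eqref{eq-KK} exists for all graded sequences of
ideals, the necessity of his condition being due to Dao and Smirnov. Mixed
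multiplicities of filtrations were introduced in \cite{CSS}. Equality in
\eqref{eq-BM} was characterized for ideals by Teissier, Rees-Sharp and Katz (see
\cite{Katz}), and for filtrations by Cutkosky \cite{Cut21} and Blum-Liu-Qi
\cite{BLQ}. Recently Cutkosky \cite{Cut26} extended mixed multiplicities, the
inequality \eqref{eq-BM} and its equality case to graded sequences in all
Noetherian local rings. These equality theorems are qualitative, and
\eqref{eq-intro-BM} is their sharp quantitative form (Remark \ref{rem-Cut}).
Blum, Liu and Qi also attach a measure to two filtrations. It lives on $\RR^2$
and computes the multiplicities along a geodesic, rather than those of sums and
products. In the analytic setting, convexity and the Minkowski equality for
plurisubharmonic singularities are studied in \cite{MA}.

Several of our tools have known models. The identity \eqref{eq-four-convex} is
the coconvex version of an identity of Gusev and Esterov for polytopes
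\cite{Est}. Pairs of coordinate simplices were used by Shephard \cite{She} to
realize the mixed volumes of two convex bodies. The ratios of the values of Rees
valuations, which underlie our measures $\mu_i$, appear in the Newton polygons
of \cite{LT}. The proof of Lemma \ref{lem-compare} imitates the comparison
principle of pluripotential theory \cite{BT}.

The paper is arranged as follows. Section \ref{sec-convex} contains the convex
geometry. In Section \ref{sec-forms} we classify the multilinear forms with two
simple properties, positivity and locality. This is the core of the argument
(Theorem \ref{th-forms}). Section \ref{sec-mult} verifies these properties for
mixed multiplicities, and Section \ref{sec-monomial} approximates every such
form by monomial ideals. The main results are proved in Section \ref{sec-main}.

\section{Covolumes of convex regions}\label{sec-convex}
Let $\cC\subset\RR^m$ be a closed convex cone of dimension $m$ containing no
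line. By a {\it region} we mean a closed convex set $\Gamma\subset\cC$ such that
$\Gamma+\cC=\Gamma$ and $\cC\setminus\Gamma$ is bounded. A region is the sum of
a compact convex set and $\cC$. So if $\Gamma$, $\Gamma'$ are regions, then so
are $\Gamma+\Gamma'$ and
$$\Gamma\vee\Gamma'=\conv(\Gamma\cup\Gamma').$$
We put $0\cdot\Gamma=\cC$. Two nested regions of equal covolume coincide.

By \cite{KT} (see also \cite[Section 2]{KK}), the covolume is a homogeneous
polynomial of degree $m$ with respect to Minkowski addition, and
\begin{equation}\label{eq-BM-covol}
\covol(\Gamma+\Gamma')^{1/m}\leq\covol(\Gamma)^{1/m}+\covol(\Gamma')^{1/m}.
\end{equation}
Its polarization is the {\it mixed covolume} $CV$. A superscript $[i]$ will mean
that an argument is repeated $i$ times.

For $u$ in the interior of the dual cone put
$\sigma_\Gamma(u)=\min_{x\in\Gamma}\langle u,x\rangle$, and let $\Gamma^u$ be
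the face on which the minimum is attained. When the cone and the regions are
polyhedral, the integral representation of mixed covolumes \cite{Sch} reads
\begin{equation}\label{eq-facet}
CV(\Gamma_1,\ldots,\Gamma_m)=\frac1m\sum_u\sigma_{\Gamma_1}(u)\,
V(\Gamma_2^u,\ldots,\Gamma_m^u).
\end{equation}
Here $u$ runs over the unit vectors in the interior of the dual cone, and $V$ is
the $(m-1)$-dimensional mixed volume, which is nonzero for only finitely many
$u$.

\begin{Prop}\label{prop-four-convex}
Let $\Gamma,\Gamma'$ be regions and $U=\Gamma\vee\Gamma'$. With any fixed
regions in the remaining arguments, we have $CV(U,\ldots)\leq CV(\Gamma,\ldots)$
and, if $m\geq2$,
\begin{equation}\label{eq-four-convex}
CV(\Gamma,\Gamma',\ldots)+CV(U,U,\ldots)=CV(\Gamma,U,\ldots)+CV(U,\Gamma',\ldots).
\end{equation}
\end{Prop}
\begin{proof}
Suppose first that everything is polyhedral. As
$\sigma_U=\min(\sigma_\Gamma,\sigma_{\Gamma'})$, the inequality follows from
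\eqref{eq-facet}. The difference of the two sides of \eqref{eq-four-convex} is
$$\frac1m\sum_u(\sigma_\Gamma(u)-\sigma_U(u))
\big(V((\Gamma')^u,\ldots)-V(U^u,\ldots)\big).$$
If $\sigma_\Gamma(u)>\sigma_U(u)$ then $U^u=(\Gamma')^u$, so every term is zero.

In general, let $\Gamma_i$ be the given regions. Choose a linear function $l$,
positive on $\cC\setminus\{0\}$, such that all $\Gamma_i$ contain
$\cC\cap\{l\geq1\}$. Take increasing polyhedral cones $\cC_k\subset\cC$ whose
union contains the interior of $\cC$. In them take increasing polyhedral regions
with $\cC_k\cap\{l\geq1\}\subset\Gamma_{i,k}\subset\Gamma_i$, whose union
contains the interior of $\Gamma_i$. A region built from the $\Gamma_{i,k}$ by
$+$ and $\vee$ increases to a dense convex subset of the corresponding region
built from the $\Gamma_i$. The covolumes converge by dominated convergence, and
the mixed covolumes converge by polarization.
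\end{proof}

Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis. For
$\alpha\in\RR^m_{\geq0}$ define the region
$$\Delta(\alpha)=\conv\{\alpha_1\epsilon_1,\ldots,\alpha_m\epsilon_m\}+\RR^m_{\geq0}$$
in the orthant, and write $\Delta=\Delta(\one)$.

\begin{Lem}\label{lem-diagonal}
Let $\alpha,\beta\in\RR^m_{>0}$ satisfy
$\beta_1/\alpha_1\leq\cdots\leq\beta_m/\alpha_m$, and let $1\leq i\leq m$.
Define $w$ by $w_j=\beta_i/\beta_j$ for $j\leq i$ and $w_j=\alpha_i/\alpha_j$
for $j\geq i$. Then $\sigma_{\Delta(\alpha)}(w)=\alpha_i$,
$\sigma_{\Delta(\beta)}(w)=\beta_i$, and for every polyhedral region $\Gamma$,
$$m!\,CV(\Gamma,\Delta(\beta)^{[i-1]},\Delta(\alpha)^{[m-i]})
=\beta_1\cdots\beta_{i-1}\,\sigma_\Gamma(w)\,\alpha_{i+1}\cdots\alpha_m.$$
In particular, for $0\leq i\leq m$,
\begin{equation}\label{eq-diag-mixed}
m!\,CV(\Delta(\beta)^{[i]},\Delta(\alpha)^{[m-i]})
=\beta_1\cdots\beta_i\,\alpha_{i+1}\cdots\alpha_m.
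\end{equation}
\end{Lem}
\begin{proof}
The first two claims follow from $\sigma_{\Delta(\alpha)}(w)=\min_j\alpha_jw_j$.
Mixed covolumes are monotone and homogeneous, hence continuous in $\alpha$ and
$\beta$. So we may assume that the ratios $\beta_j/\alpha_j$ increase strictly.

Given $u$, let $J$ and $J'$ be the sets of indices minimizing $\beta_ju_j$ and
$\alpha_ju_j$ respectively. The faces $\Delta(\beta)^u$ and $\Delta(\alpha)^u$
are simplices with vertices indexed by $J$ and $J'$. If $j\in J$ and $k\in J'$
then $\beta_j/\alpha_j\leq\beta_k/\alpha_k$, and so $j\leq k$. A nonzero term in
\eqref{eq-facet} requires $\#J\geq i$ and $\#J'\geq m-i+1$. This forces
$J=\{1,\ldots,i\}$ and $J'=\{i,\ldots,m\}$, that is, $u=u_iw$.

For this $u$ the two simplices have complementary dimensions in $u^\perp$. Hence
$(m-1)!$ times their mixed volume is $|\det(u,Z)|$, where $Z$ is the list of
edges $\beta_j\epsilon_j-\beta_i\epsilon_i$ $(j<i)$ and
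$\alpha_j\epsilon_j-\alpha_i\epsilon_i$ $(j>i)$. It remains to note that
$$u_i\,|\det(u,Z)|=|\det(\epsilon_i,Z)|
=\beta_1\cdots\beta_{i-1}\alpha_{i+1}\cdots\alpha_m$$
and that $\sigma_\Gamma(u)=u_i\sigma_\Gamma(w)$.
\end{proof}

The next two lemmas will not be needed until Section \ref{sec-main}.

\begin{Lem}\label{lem-BM-convex}
Let $A,B,S,P$ be the covolumes of $\Gamma$, $\Gamma'$, $\Gamma\vee\Gamma'$,
$\Gamma+\Gamma'$. Then $P^{1/m}\leq S^{1/m}+(A+B-S)^{1/m}$.
\end{Lem}
\begin{proof}
Put $W=\Gamma\cap\Gamma'$. The convex set $\Gamma+\Gamma'$ contains $W+\Gamma$
and $W+\Gamma'$, so it contains $W+(\Gamma\vee\Gamma')$. By inclusion-exclusion,
$\covol(W)\leq A+B-S$. Now apply \eqref{eq-BM-covol}.
\end{proof}

\begin{Lem}\label{lem-three}
Let $\tau\geq1$. Suppose that regions $\Gamma,\Gamma_1,\Gamma_2,\Gamma_3$
satisfy $\Gamma_i\vee\Gamma_j=\Gamma$ for all $i\neq j$, and
$\tau\Gamma\subset\Gamma_i$ for all $i$. Then
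$$\sum_{i=1}^3\big(\covol(\Gamma_i)-\covol(\Gamma)\big)\leq(\tau^m-1)\covol(\Gamma).$$
\end{Lem}
\begin{proof}
An extreme point of $\Gamma$ lies in $\Gamma_i\cup\Gamma_j$ for all $i\neq j$,
so it is missing from at most one $\Gamma_i$. Let $x\in\Gamma$. By
\cite[Theorem 18.5]{Roc}, $x$ is a convex combination of extreme points of
$\Gamma$ plus an element of $\cC$. Let $\eta_i$ be the total weight in this
combination of the points not in $\Gamma_i$. Then $\sum\eta_i\leq1$. Since
$\Gamma\subset\tau^{-1}\Gamma_i$, we have $\varphi(\eta_i)x\in\Gamma_i$, where
$\varphi(\eta)=(1-\eta+\eta/\tau)^{-1}$. The function $\varphi^m$ is convex on
$[0,1]$, so $\varphi(\eta)^m-1\leq\eta(\tau^m-1)$.

On a ray of $\cC$, let $\rho$ and $\rho_i$ be the distances from the origin to
$\Gamma$ and $\Gamma_i$. Taking for $x$ the first point of $\Gamma$ on the ray,
we get $\sum_i(\rho_i^m-\rho^m)\leq(\tau^m-1)\rho^m$. Integrate in polar
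coordinates.
\end{proof}

\section{Multiplicity forms}\label{sec-forms}
Let $\cV$ be the $\QQ$-vector space of continuous piecewise affine functions on
$[0,1]$ with rational break points and coefficients. Let $\cK\subset\cV$ be the
cone of nonnegative concave functions, so that $\cV=\cK-\cK$. Put
$$a(t)=1-t,\qquad b(t)=t.$$

\begin{Def}
A {\it multiplicity form} of degree $m$ is a symmetric $\QQ$-multilinear map
$E:\cV^m\to\RR$ with the following properties.
\begin{itemize}
\item[(i)] (Positivity) $E(f,h_2,\ldots,h_m)\geq0$ if $f\geq0$ and all $h_j\in\cK$.
\item[(ii)] (Locality) If $m\geq2$ and $\min(f,g)=0$, then $E(f,g,\ldots)=0$.
\end{itemize}
\end{Def}

To an expression $\Phi$ attach the function $H_\Phi$ on $\RR^2_{\geq0}$ obtained
by reading the letters as the two coordinates, products as sums, and sums as
minima. It is homogeneous of degree one, so it is determined by
$h_\Phi=H_\Phi(a,b)\in\cK$. A nonzero element of $\cK$ is the minimum of its
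affine pieces, and these have the form $pa+qb\neq 0$ with $p,q\in\QQ_{\geq0}$.
So it is a positive rational multiple of some $h_\Phi$.

\begin{Lem}\label{lem-extend}
Let $e(\Phi_1,\ldots,\Phi_m)$ be a symmetric real function of $m$ expressions.
Suppose that $e(\Phi\Psi,\ldots)=e(\Phi,\ldots)+e(\Psi,\ldots)$, that
$h_\Phi\leq h_\Psi$ implies $e(\Phi,\ldots)\leq e(\Psi,\ldots)$, and, if
$m\geq 2$, that
$$e(\Phi,\Psi,\ldots)+e(\Phi+\Psi,\Phi+\Psi,\ldots)
=e(\Phi,\Phi+\Psi,\ldots)+e(\Phi+\Psi,\Psi,\ldots).$$
Then $e(\Phi_1,\ldots,\Phi_m)=E(h_{\Phi_1},\ldots,h_{\Phi_m})$ for a unique
multiplicity form $E$.
\end{Lem}
\begin{proof}
By the second hypothesis $e$ depends only on the $h_{\Phi_j}$, and by the first
it extends uniquely to a multilinear form on $\cV$. Every element of $\cV$ is a
positive rational multiple of some $h_\Phi-h_\Psi$, so positivity follows. If
$\min(f,g)=0$, rescale so that $f-g=h_\Phi-h_\Psi$. Then
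$f=h_\Phi-h_{\Phi+\Psi}$ and $g=h_\Psi-h_{\Phi+\Psi}$, so locality is the third
hypothesis.
\end{proof}

\begin{Ex}\label{ex-regions}
For regions $\Gamma,\Gamma'$ we have
$\sigma_{\Phi(\Gamma,\Gamma')}=H_\Phi(\sigma_\Gamma,\sigma_{\Gamma'})$. Thus
$h_\Phi\leq h_\Psi$ implies $\Phi(\Gamma,\Gamma')\supset\Psi(\Gamma,\Gamma')$.
By Proposition \ref{prop-four-convex}, the numbers
$m!\,CV(\Phi_1(\Gamma,\Gamma'),\ldots,\Phi_m(\Gamma,\Gamma'))$ define a
multiplicity form $E_{\Gamma,\Gamma'}$. Put
$$\Sigma_m=\{t\in\RR^m\mid 0<t_1\leq\cdots\leq t_m<1\}\cup\{\zero,\one\},$$
and for $t\in\Sigma_m$ write $E_t=E_{\Delta(\one-t),\Delta(t)}$. Then
\begin{equation}\label{eq-Et}
E_t(f,b^{[i-1]},a^{[m-i]})=b(t_1)\cdots b(t_{i-1})\,f(t_i)\,a(t_{i+1})\cdots a(t_m).
\end{equation}
For $t\neq\zero,\one$ this is Lemma \ref{lem-diagonal}. For $t=\zero$ the region
given by $\Phi$ is $h_\Phi(0)\Delta$, so $E_\zero(f_1,\ldots,f_m)=\prod f_j(0)$.
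Likewise $E_\one(f_1,\ldots,f_m)=\prod f_j(1)$.
\end{Ex}

We will show that the $E_t$ generate all multiplicity forms.

\begin{Lem}\label{lem-reduce}
For any $f_1,\ldots,f_m\in\cV$ there are $g_1,\ldots,g_m\in\cV$ such that every
multiplicity form $E$ of degree $m$ satisfies
$$E(f_1,\ldots,f_m)=\sum_{i=1}^mE(g_i,b^{[i-1]},a^{[m-i]}).$$
\end{Lem}
\begin{proof}
The space $\cV$ is spanned by $a$, $b$ and the functions
$(t-s)_+=\max(t-s,0)$ with $s\in\QQ\cap(0,1)$. We may assume that each $f_j$ is
one of these. If at most one $f_j$ is not affine, there is nothing to prove.
Otherwise two of them are $(t-s)_+$ and $(t-s')_+$ with $s\leq s'$. We have
$(t-s)_+=(t-s)+(s-t)_+$, and $E((s-t)_+,(t-s')_+,\ldots)=0$ by locality. So
$(t-s)_+$ can be replaced by $t-s=(1-s)b-sa$. Conclude by induction on the
number of arguments which are not affine.
\end{proof}

A positive linear functional on $\cV$ is bounded for the uniform norm, and $\cV$
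is dense in $C[0,1]$. So the functional is given by a unique finite positive
measure on $[0,1]$. In particular, a multiplicity form $E$ defines measures
$\mu_1,\ldots,\mu_m$ by
\begin{equation}\label{eq-mu}
\int f\,d\mu_i=E(f,b^{[i-1]},a^{[m-i]}).
\end{equation}
By Lemma \ref{lem-reduce} they determine $E$. The key fact is that $a\mu_{i+1}$
is obtained from $b\mu_i$ by moving mass to the right.

\begin{Lem}\label{lem-compare}
Let $1\leq i<m$, and put $\pi=b\mu_i$, $\pi'=a\mu_{i+1}$. Then $\pi$ and $\pi'$
have the same total mass, and $\pi'([0,s])\leq\pi([0,s])$ for all $s$. Moreover
$\mu_{i+1}(\{0\})=\mu_i(\{1\})=0$, so $\pi$ and $\pi'$ are carried by $(0,1)$.
\end{Lem}
\begin{proof}
Put $Q(f,g)=E(f,g,b^{[i-1]},a^{[m-i-1]})$. Both total masses equal $Q(a,b)$. Fix
a rational $s\in(0,1)$, and let $\kappa=s/(1-s)$ and $h=\min(b,\kappa a)\in\cK$.
By positivity, $Q(f,h)=\int f\,d\mu$ for a positive measure $\mu$.

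On $[0,s]$ we have $h=b$. Apply locality to the positive and negative parts of
$h-b$. It gives $Q(f,h)=Q(f,b)$ for every $f\geq0$ vanishing on $[s,1]$. Hence
$\mu=\mu_{i+1}$ on $[0,s)$. In the same way $\mu=\kappa\mu_i$ on $(s,1]$.
Discarding the mass of $\mu$ at $s$, we obtain
$$\int_{[0,s)}a\,d\mu_{i+1}+\kappa\int_{(s,1]}a\,d\mu_i\leq Q(a,h)=Q(h,a)
=\int_{[0,s]}b\,d\mu_i+\kappa\int_{(s,1]}a\,d\mu_i.$$
Thus $\pi'([0,s))\leq\pi([0,s])$. Letting $s$ decrease to any given point of
$[0,1)$ proves the asserted inequality.

At $0$ the inequality gives $\mu_{i+1}(\{0\})=\pi'(\{0\})\leq\pi(\{0\})=0$.
Letting $s$ increase to $1$ and taking complements gives
$\mu_i(\{1\})=\pi(\{1\})\leq\pi'(\{1\})=0$.
\end{proof}

\begin{Th}\label{th-forms}
For every multiplicity form $E$ of degree $m$ there is a $\sigma$-finite
positive Borel measure $\nu$ on $\Sigma_m$ such that
$$E(f_1,\ldots,f_m)=\int_{\Sigma_m}E_t(f_1,\ldots,f_m)\,d\nu(t)$$
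for all $f_j\in\cV$, the integrals being absolutely convergent. If each $\mu_i$
consists of finitely many rational masses at rational points of $(0,1)$, then
$\nu$ can be taken to consist of finitely many rational masses at rational
points of $(0,1)^m$.
\end{Th}
\begin{proof}
For $1\leq i<m$ let $\pi,\pi'$ be as in Lemma \ref{lem-compare}, with total mass
$c$. For $0<y<c$ put $q(y)=\inf\{s\mid\pi([0,s])\geq y\}$, and define $q'$ from
$\pi'$ in the same way. By the lemma, $0<q\leq q'<1$. The image of Lebesgue
measure under $(q,q')$ has marginals $\pi$ and $\pi'$. Disintegrating it, we
get a Markov kernel $K_i(s,ds')$ on $(0,1)$ which carries $b\mu_i$ to
$a\mu_{i+1}$ and satisfies $K_i(s,[s,1))=1$ for all $s$. (On the exceptional
$\pi$-null set, let $K_i(s,\cdot)$ be the Dirac mass $\delta_s$.)

Let $\mu_i^\circ$ be the restriction of $\mu_i$ to $(0,1)$. Define a finite
measure on $\Sigma_m\setminus\{\zero,\one\}$ by
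$$\rho(dt)=a(t_1)\,\mu_1^\circ(dt_1)\,K_1(t_1,dt_2)\cdots K_{m-1}(t_{m-1},dt_m),$$
and put $\lambda_j=b(t_j)/a(t_j)$. We claim that the image of
$\lambda_1\cdots\lambda_{i-1}\,\rho$ under the coordinate $t_i$ is
$a\mu_i^\circ$. For $i=1$ this is the definition. If it holds for some $i<m$,
then the image of $\lambda_1\cdots\lambda_i\,\rho$ under $t_i$ is
$b\mu_i^\circ=b\mu_i$. The weight $\lambda_1\cdots\lambda_i$ depends only on
$t_1,\ldots,t_i$, so the image under $t_{i+1}$ is obtained by applying $K_i$. It
is therefore $a\mu_{i+1}=a\mu_{i+1}^\circ$, which proves the claim.

Now set
$$\nu=\frac{\rho}{a(t_1)\cdots a(t_m)}+\mu_1(\{0\})\,\delta_\zero
+\mu_m(\{1\})\,\delta_\one.$$
By \eqref{eq-Et} and the claim, the integral of $E_t(f,b^{[i-1]},a^{[m-i]})$
against the first summand is
$$\int\lambda_1\cdots\lambda_{i-1}\frac{f(t_i)}{a(t_i)}\,d\rho=\int f\,d\mu_i^\circ.$$
By Lemma \ref{lem-compare}, only $\mu_1$ can charge $0$ and only $\mu_m$ can
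charge $1$. These masses are supplied by the other two summands. So the formula
holds for the arguments $(f,b^{[i-1]},a^{[m-i]})$, and Lemma \ref{lem-reduce}
gives it, with absolute convergence, in general. In the finite rational case
every step of the construction is finite and rational.
\end{proof}

\begin{Cor}\label{cor-inclusion}
Let $m\geq2$ and $c_i=CV(\Gamma^{[m-i]},(\Gamma')^{[i]})$ for regions
$\Gamma,\Gamma'$. Then $c_0-2c_1+c_2\geq0$, and equality implies
$\Gamma'\subset\Gamma$.
\end{Cor}
\begin{proof}
Consider first the pair $\Delta(\one-t),\Delta(t)$. For $t=\zero$ the quantity
is positive. For $t=\one$ it is nonnegative and the inclusion holds. Otherwise,
by \eqref{eq-diag-mixed}, it is a positive multiple of
$1-2\lambda_1+\lambda_1\lambda_2\geq(1-\lambda_1)^2$. If it vanishes then all
$\lambda_j\geq\lambda_1=1$, and the inclusion holds.

Now apply Theorem \ref{th-forms} to $E_{\Gamma,\Gamma'}$. The inequality
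follows. In the case of equality, $\Delta(t)\subset\Delta(\one-t)$ for
$\nu$-almost every $t$, and hence $\covol(\Gamma\vee\Gamma')=\covol(\Gamma)$.
\end{proof}

\section{Multiplicities of ideals, sequences and subspaces}\label{sec-mult}
From now on $(R,\fm)$ is a Noetherian local ring of dimension $n\geq1$, and
$\ell$ denotes length. As in \cite{KK}, ``$\fm$-primary'' means ``containing a
power of $\fm$''. The unit ideal is thus allowed, and has multiplicity $0$. The
{\it mixed multiplicity} $e(\fa_1,\ldots,\fa_n)$ of $\fm$-primary ideals is the
polarization of the Samuel multiplicity with respect to products.

We recall two facts. First, by the associativity formula,
$e(\fa_1,\ldots,\fa_n)$ is the sum of the corresponding mixed multiplicities in
the domains $\widehat R/P$, with weights $\ell(\widehat R_P)$. Here $P$ runs
over the primes of the completion with $\dim\widehat R/P=n$. Second, let $R$ be
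a complete local domain, and let $Y\to\Spec R$ be proper and birational, with
$Y$ normal and all $L_i=\fa_i\cO_Y$ invertible. Then
\begin{equation}\label{eq-Ram}
e(\fa_1,\ldots,\fa_n)=\sum_F\ord_F(\fa_1)\,(L_2\cdots L_n\cdot F),
\end{equation}
where $F$ runs over the prime divisors of $Y$ in the closed fiber, and
intersection numbers are taken over $R/\fm$. This is the polarization of
Ramanujam's formula \cite{Ram}; see \cite[Sections 2.3, 2.4]{BLQ}.

For general $R$, by a {\it valuation} we mean a function $v=\ord_F$ arising in
this way from one of the rings $\widehat R/P$. We have
$v(\fa\fb)=v(\fa)+v(\fb)$ and $v(\fa+\fb)=\min(v(\fa),v(\fb))$. Part (i) below
is the degree formula of Rees \cite{Rees}, in mixed form.

\begin{Prop}\label{prop-ideals}
{\rm(i)} Given $\fa_2,\ldots,\fa_n$, there are integers $d_v\geq0$, almost all
zero, such that $e(\fa,\fa_2,\ldots,\fa_n)=\sum_vd_v\,v(\fa)$ for every
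$\fm$-primary ideal $\fa$.

{\rm(ii)} If $n\geq2$ and $\fs=\fa+\fb$, then
$$e(\fa,\fb,\ldots)+e(\fs,\fs,\ldots)=e(\fa,\fs,\ldots)+e(\fs,\fb,\ldots).$$
\end{Prop}
\begin{proof}
We may assume that $R$ is a complete domain.

(i) Let $Y_0$ be the normalized blowup of $\fa_2\cdots\fa_n$, and use
\eqref{eq-Ram} on a model $Y$ dominating $Y_0$. By the projection formula, the
divisors contracted in $Y_0$ contribute zero. The coefficients of the others can
be computed on $Y_0$, so they do not depend on $\fa$. They are nonnegative
because the $L_i$ are globally generated.

(ii) Choose $Y$ on which all the ideals involved are invertible. Write
$\fa\cO_Y=\fs\cO_Y(-D)$ and $\fb\cO_Y=\fs\cO_Y(-D')$ with effective Cartier
divisors $D,D'$. Since $\cO_Y(-D)+\cO_Y(-D')=\cO_Y$, they are disjoint. By
\eqref{eq-Ram} the difference of the two sides is
$\sum_F\ord_F(D)\,(\cO_Y(-D')\cdot L_3\cdots L_n\cdot F)$. This vanishes, since
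$\cO_Y(-D')$ is trivial on each component of $D$.
\end{proof}

By (i) and symmetry, a mixed multiplicity is nondecreasing as a function of the
values $v(\fa_i)$.

For $\fm$-primary graded sequences of ideals the limit
$$e(\fa_{1,\bu},\ldots,\fa_{n,\bu})=\lim_{k\to\infty}k^{-n}e(\fa_{1,k},\ldots,\fa_{n,k})$$
exists in every Noetherian local ring \cite[Section 1.1]{Cut26}. With the
convention $\fa_0=\fb_0=R$, the {\it product} and the {\it sum} of two sequences
are the graded sequences
$$(\fa_\bu\fb_\bu)_k=\fa_k\fb_k,\qquad(\fa_\bu+\fb_\bu)_k=\sum_{i+j=k}\fa_i\fb_j.$$
We identify an ideal with the sequence of its powers. This is compatible with
sums, products and multiplicities.

\begin{Prop}\label{prop-sequences}
Let $1\leq m\leq n$. Let $\fa_\bu,\fb_\bu$ be $\fm$-primary graded sequences of
ideals, and let $T$ be a list of $n-m$ further such sequences. Then the numbers
$e(\Phi_1(\fa_\bu,\fb_\bu),\ldots,\Phi_m(\fa_\bu,\fb_\bu),T)$ define a
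multiplicity form of degree $m$.
\end{Prop}
\begin{proof}
For ideals we have $v(\Phi(\fa,\fb))=H_\Phi(v(\fa),v(\fb))$, so the hypotheses
of Lemma \ref{lem-extend} follow from Proposition \ref{prop-ideals}. These
hypotheses are preserved under pointwise limits. Let $T_k$ be the list of the
$k$-th terms of $T$, abbreviate $\Phi(\fa_\bu,\fb_\bu)_k$ to $\Phi_{(k)}$, and
put
\begin{align*}
x_k&=k^{-n}e\big((\Phi_1)_{(k)},\ldots,(\Phi_m)_{(k)},T_k\big),\\
y_k&=k^{-n}e\big(\Phi_1(\fa_k,\fb_k),\ldots,\Phi_m(\fa_k,\fb_k),T_k\big).
\end{align*}
It suffices to show that $\lim_j y_{j!}=\lim_kx_k$.

Induction on $\Phi$ gives $\Phi(\fa_k,\fb_k)\subset\Phi_{(k)}$, so
$x_k\leq y_k$. Suppose now that $l!$ divides $k$. For every valuation $v$ and
all $0\leq i\leq l$ we have
$$k\,v(\Phi_{(i)})\geq i\,v(\Phi(\fa_k,\fb_k)).$$
Indeed, for a single letter this follows from $\fa_i^{k/i}\subset\fa_k$, and the
assertion for all $i\leq l$ passes to products and to sums. The same inequality
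holds for the sequences in $T$. Taking $i=l$ we get $y_k\leq x_l$. Thus
$x_{j!}\leq y_{j!}\leq x_j$, and we are done.
\end{proof}

We turn to subspaces. Suppose $R$ contains a field $\kk$ which maps onto
$R/\fm$. Graded sequences of $\fm$-primary $\kk$-subspaces, their products and
their sums are defined as above, with $\fa_0=\kk$. Passing to the sequence of
ideals $R\fa_\bu$ commutes with sums and products.

By theorems of Cutkosky and Dao-Smirnov (\cite{Cut14}; see
\cite[Theorems 1.1, 1.2]{Cut26}), the limit $n!\lim\ell(R/I_k)/k^n$ exists for
all $\fm$-primary graded sequences of ideals $I_\bu$ if and only if the
nilradical of $\widehat R$ has dimension less than $n$. In that case it equals
$e(I_\bu)$. (If $I_k=R$ for some $k>0$, the colengths are bounded and both
numbers are $0$.) In particular, this condition holds in every ring to which
\eqref{eq-KK} applies.

\begin{Prop}\label{prop-subspace}
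Suppose that the nilradical of $\widehat R$ has dimension less than $n$. Then
every $\fm$-primary graded sequence of subspaces satisfies
$$n!\lim_{k\to\infty}\frac{\dim_\kk(R/\fa_k)}{k^n}=e(R\fa_\bu).$$
Hence, in such a ring, the results on graded sequences in Section \ref{sec-main}
also hold for subspaces, with the multiplicity defined by this limit.
\end{Prop}
\begin{proof}
Put $I_k=R\fa_k$. Choose $c\geq 1$ with $\fm^c\subset\fa_1$, and $x\in\fm^c$
with $\dim R/xR=n-1$. Then $xI_{k-1}+\fm^{ck}\subset\fa_k\subset I_k$. Since
$xR/xI_{k-1}$ is a quotient of $R/I_{k-1}$, we get
$$\ell(R/I_k)\leq\dim_\kk(R/\fa_k)\leq\ell(R/I_{k-1})+\ell(R/(xR+\fm^{ck})).$$
The last term is $O(k^{n-1})$.
\end{proof}

\section{Case of monomials in a system of parameters}\label{sec-monomial}
Let $J$ be a monomial ideal of finite colength $|J|$ in a power series ring in
$n$ variables over a field. Then $e(J)$ is $n!$ times the covolume of its Newton
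polyhedron (see \cite[Section 6]{KK}). Products and sums of monomial ideals
correspond to the operations $+$ and $\vee$ on Newton polyhedra.

Fix a system of parameters $x=(x_1,\ldots,x_n)$ of $R$, and let $e(x)$ be the
multiplicity of the ideal it generates. Let $J(x)\subset R$ be the ideal
generated by the monomials of $J$ evaluated at $x$. We include a proof of the
following standard fact.

\begin{Lem}\label{lem-param}
We have $e(J(x))=e(x)\,e(J)$.
\end{Lem}
\begin{proof}
Let $J\subset J'$, and let $x^q=(x_1^q,\ldots,x_n^q)$. One can pass from $J$ to
$J'$ by adding one socle monomial at a time, so
$$\ell\big(J'(x^q)/J(x^q)\big)\leq(|J|-|J'|)\,\ell(R/(x^q)).$$
Applying this to $J^k\subset(J')^k$ and letting $k\to\infty$ gives
$$e(J(x^q))-e(J'(x^q))\leq(e(J)-e(J'))\,\ell(R/(x^q)).$$
Since $v(J(x^q))=q\,v(J(x))$ for all $v$, we have $e(J(x^q))=q^ne(J(x))$. Also
$\ell(R/(x^q))/q^n\to e(x)$ by Lech's formula \cite[Theorem 14.12]{Mat}. So the
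defect $e(x)e(J)-e(J(x))$ does not increase when $J$ is enlarged. It vanishes
for the unit ideal and for the powers of the maximal ideal, hence for every $J$.
\end{proof}

For $\fm$-primary ideals $\fa,\fb$, let $E_{\fa,\fb}$ be the form of degree $n$
given by Proposition \ref{prop-sequences}.

\begin{Th}\label{th-dense}
Let $n\geq2$. Every multiplicity form of degree $n$ is a pointwise limit of
forms $c\,E_{\fa,\fb}$, where $c>0$ and $\fa,\fb$ are proper $\fm$-primary
ideals generated by monomials in $x$.
\end{Th}
\begin{proof}
Let $\cP$ be the closure of the set of forms $E_{\Gamma,\Gamma'}$, where
$\Gamma,\Gamma'$ are rational polyhedral regions in the orthant not containing
the origin. After a dilation such regions are Newton polyhedra. By Lemma
\ref{lem-param} and polarization, it is enough to show that $\cP$ contains every
multiplicity form.

Dilations show that $\cP$ is stable under nonnegative scalars. By \eqref{eq-Et}
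and Lemma \ref{lem-reduce}, $E_t$ is continuous in $t$, so $\cP$ contains every
$E_t$. If $\cP$ is stable under addition, then it is a closed convex cone, so it
contains the integrals in Theorem \ref{th-forms}, and we are done.

So take two pairs $(\Gamma_1,\Gamma_1')$, $(\Gamma_2,\Gamma_2')$ as above. For a
large integer $N$ let $D=\operatorname{diag}(N,N^{-1},1,\ldots,1)$, and put
$$\Gamma=\Gamma_1+D\Gamma_2,\qquad\Gamma'=\Gamma_1'+D\Gamma_2'.$$
We claim that
$E_{\Gamma,\Gamma'}\to E_{\Gamma_1,\Gamma_1'}+E_{\Gamma_2,\Gamma_2'}$ as
$N\to\infty$. By Lemma \ref{lem-reduce} it suffices to consider
$CV(\Phi(\Gamma,\Gamma'),(\Gamma')^{[i-1]},\Gamma^{[n-i]})$. Expand it in the
last $n-1$ arguments.

All four given regions contain a fixed multiple of $\Delta$, and
$\Phi(\Gamma,\Gamma')$ contains a fixed multiple of $\Delta+D\Delta$. So a term
in which both indices $1$ and $2$ occur is at most a constant times a sum of
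numbers $n!\,CV((D\Delta)^{[k]},\Delta^{[n-k]})$ with $0<k<n$. By
\eqref{eq-diag-mixed} each of these equals $1/N$.

By \eqref{eq-facet}, the term in which only the index $1$ occurs is a finite sum
$\sum_uc_uH_\Phi(\sigma_\Gamma(u),\sigma_{\Gamma'}(u))$, where the $u$ and $c_u$
do not depend on $N$. The regions $D\Gamma_2$ and $D\Gamma'_2$ contain points at
distance $O(1/N)$ from the origin. Hence $\sigma_\Gamma(u)\to\sigma_{\Gamma_1}(u)$
and $\sigma_{\Gamma'}(u)\to\sigma_{\Gamma'_1}(u)$, and the term tends to
$CV(\Phi(\Gamma_1,\Gamma_1'),(\Gamma_1')^{[i-1]},\Gamma_1^{[n-i]})$. The term in
which only the index $2$ occurs is treated in the same way, after applying the
volume preserving map $D^{-1}$.
\end{proof}

\section{Main results}\label{sec-main}
Recall that $R$ is an arbitrary Noetherian local ring of dimension $n\geq1$.

\begin{Th}\label{th-main}
Let $1\leq m\leq n$. Let $\fa_\bu,\fb_\bu$ be $\fm$-primary graded sequences of
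ideals, and let $T$ be a list of $n-m$ further such sequences. There is a
$\sigma$-finite positive measure $\nu$ on $\Sigma_m$ such that, for all
expressions $\Phi_1,\ldots,\Phi_m$,
$$e(\Phi_1(\fa_\bu,\fb_\bu),\ldots,\Phi_m(\fa_\bu,\fb_\bu),T)
=m!\int_{\Sigma_m}CV(\Phi_1^t,\ldots,\Phi_m^t)\,d\nu(t),$$
where $\Phi^t=\Phi(\Delta(\one-t),\Delta(t))$.

If $\fa$, $\fb$ and the members of $T$ are proper ideals, then there are an
integer $d>0$ and finitely many pairs $(I_j,J_j)$ of ideals of the form
$(z_1^{\alpha_1},\ldots,z_m^{\alpha_m})$ in $\QQ[[z_1,\ldots,z_m]]$ such that,
for all expressions,
$$d\cdot e(\Phi_1(\fa,\fb),\ldots,\Phi_m(\fa,\fb),T)
=\sum_je(\Phi_1(I_j,J_j),\ldots,\Phi_m(I_j,J_j)).$$
\end{Th}
\begin{proof}
The first statement is Proposition \ref{prop-sequences} combined with Theorem
\ref{th-forms}. For proper ideals, Proposition \ref{prop-ideals}(i) shows that
each measure \eqref{eq-mu} is a finite sum
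$$\sum_vd_v\,(v(\fa)+v(\fb))\,\delta_{s_v},\qquad
s_v=\frac{v(\fb)}{v(\fa)+v(\fb)}\in\QQ\cap(0,1).$$
So $\nu$ can be taken finitely supported and rational. Dilate the regions to
make their vertices integral, clear the denominators of the weights, and repeat
each pair according to its weight.
\end{proof}

Formula \eqref{eq-intro-main} is the case $m=n$, $\Phi_1=\cdots=\Phi_n$.
Theorems \ref{th-main} and \ref{th-dense} together give the following.

\begin{Cor}[Reduction to monomial ideals]\label{cor-transfer}
Let $n\geq2$. Fix $s$ lists of $n$ expressions, and let
$\mathbf e(\fa,\fb)\in\RR^s$ be the vector of the corresponding mixed
multiplicities. The closure of the set
$$\{c\,\mathbf e(\fa,\fb)\mid c>0,\ \fa,\fb\subset R\text{ are $\fm$-primary ideals}\}$$
is the same for all Noetherian local rings $R$ of dimension $n$. It is the
closed convex cone generated by the vectors of the pairs
$(z_1^{\alpha_1},\ldots,z_n^{\alpha_n})$, $(z_1^{\beta_1},\ldots,z_n^{\beta_n})$,
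and it contains the vectors of all pairs of graded sequences.
\end{Cor}

Thus an inequality $G(\mathbf e)\geq0$, with $G$ continuous and homogeneous,
holds in general once it holds for monomial ideals. If $G$ is linear, it need
only be tested on ideals generated by powers of the variables.

In the next two corollaries $2\leq m\leq n$ and $T$ is as in Theorem
\ref{th-main}. We write $e_T(\fc_\bu)=e(\fc_\bu^{[m]},T)$ and
$$A=e_T(\fa_\bu),\quad B=e_T(\fb_\bu),\quad S=e_T(\fa_\bu+\fb_\bu),\quad
P=e_T(\fa_\bu\fb_\bu).$$

\begin{Cor}[Sharp Brunn-Minkowski for multiplicities]\label{cor-BM}
We have $0\leq S\leq\min(A,B)$ and
\begin{equation}\label{eq-sharp}
A+B+(2^m-2)S\ \leq\ P\ \leq\ \big(S^{1/m}+(A+B-S)^{1/m}\big)^m.
\end{equation}
For $m=n$ there are no other constraints: in any given $R$, every real quadruple
satisfying these inequalities is a limit of positive multiples of quadruples
$(e(\fa),e(\fb),e(\fa+\fb),e(\fa\fb))$.
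\end{Cor}
\begin{proof}
Put $e_i=e(\fa_\bu^{[m-i]},\fb_\bu^{[i]},T)$. Then $P=\sum\binom mie_i$, and
$e_i\geq S$ by monotonicity. This gives everything in the first sentence except
the upper bound for $P$. For that, let $A_t,B_t,S_t,P_t$ be the integrands for
$A,B,S,P$ in Theorem \ref{th-main}. Lemma \ref{lem-BM-convex} gives
$P_t^{1/m}\leq S_t^{1/m}+(A_t+B_t-S_t)^{1/m}$. Apply the triangle inequality in
$L^m(\nu)$.

For the converse, the attainable quadruples form a closed convex cone by
Corollary \ref{cor-transfer}. By Theorem \ref{th-dense} it suffices to attain
the two bounds by multiplicity forms, and we may assume $0<S<\min(A,B)$. The
lower bound is attained by $SE_{\Delta,\Delta}+(A-S)E_\zero+(B-S)E_\one$. For
the upper bound put $\Gamma=(A+B-S)^{1/n}\Delta$, $\Gamma'=S^{1/n}\Delta$ and
$\theta=(A-S)/(A+B-2S)$. It is attained by
$\theta E_{\Gamma,\Gamma'}+(1-\theta)E_{\Gamma',\Gamma}$.
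\end{proof}

\begin{Rem}[Stability]
Suppose $n\geq 2$, $e(\fa_\bu)=e(\fb_\bu)=A>0$ and
$e(\fa_\bu+\fb_\bu)=(1-\delta)A$. The nonconstant terms in the Taylor series of
$(1-\delta)^{1/n}+(1+\delta)^{1/n}$ have negative coefficients. So
\eqref{eq-sharp} gives
$$e(\fa_\bu\fb_\bu)^{1/n}\leq\Big(2-\frac{n-1}{n^2}\,\delta^2\Big)A^{1/n}.$$
The exponent $2$ and the constant $(n-1)/n^2$ are those of the leading term of
the optimal bound \eqref{eq-sharp}.
\end{Rem}

\begin{Cor}[Alexandrov-Fenchel with a remainder term]\label{cor-AF}
For $m=2$ we have
$$AB-e(\fa_\bu,\fb_\bu,T)^2\ \geq\ (A-S)(B-S).$$
For any $2\leq m\leq n$ and $A,B>0$, the equality $P^{1/m}=A^{1/m}+B^{1/m}$
holds if and only if
\begin{equation}\label{eq-equality}
e_T(\fa_\bu^p+\fb_\bu^q)=\min(p^mA,q^mB)\quad\text{for all integers }p,q\geq1.
\end{equation}
For $m=2$ this characterizes equality in the Alexandrov-Fenchel inequality
$e(\fa_\bu,\fb_\bu,T)^2\leq AB$.
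\end{Cor}
\begin{proof}
For $m=2$ the upper bound in \eqref{eq-sharp} says that
$e_1^2\leq S(A+B-S)=AB-(A-S)(B-S)$. As $T$ is arbitrary, it follows that for any
$m$ the sequence $e_0,\ldots,e_m$ is log-convex. So $e_i\leq A^{1-i/m}B^{i/m}$,
and $P^{1/m}=A^{1/m}+B^{1/m}$ holds exactly when all of these are equalities.

This last condition is inherited by the pair $\fa_\bu^p,\fb_\bu^q$, so for the
``only if'' part we may take $p=q=1$. The function $y^{1/m}+(A+B-y)^{1/m}$
increases strictly on $[0,\min(A,B)]$, and equals $A^{1/m}+B^{1/m}$ at the right
endpoint. Hence \eqref{eq-sharp} forces $S=\min(A,B)$.

Conversely, \eqref{eq-equality} and monotonicity give
$p^{m-i}q^ie_i\geq\min(p^mA,q^mB)$. Letting $p/q\to(B/A)^{1/m}$ we get
$e_i\geq A^{1-i/m}B^{i/m}$.
\end{proof}

\begin{Rem}\label{rem-Cut}
Let $m=n$ and $v(\fa_\bu)=\lim v(\fa_k)/k$. The Rees theorem for graded
sequences (\cite{BLQ}, \cite[Section 1.3]{Cut26}) says that nested sequences of
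equal multiplicity have the same values on all valuations. So
\eqref{eq-equality} gives $p\,v(\fa_\bu)\leq q\,v(\fb_\bu)$ whenever
$p^nA\leq q^nB$, and symmetrically. Hence $B^{1/n}v(\fa_\bu)=A^{1/n}v(\fb_\bu)$
for all $v$, which is the equality condition of \cite[Section 1.4]{Cut26}. That
theorem is the one result of \cite{Cut26} whose proof there depends on Okounkov
bodies. The present argument does not use them.
\end{Rem}

We finish by determining how far Theorem \ref{th-main} extends to more ideals.

\begin{Def}
A {\it convex model} of $\fm$-primary ideals $\fa_1,\ldots,\fa_r$ consists of a
measure space $(\Omega,\nu)$ and, for each $\omega\in\Omega$, regions
$\Gamma_1(\omega),\ldots,\Gamma_r(\omega)$ in a cone $\cC(\omega)\subset\RR^n$,
such that
$$e(\Phi(\fa_1,\ldots,\fa_r))
=n!\int_\Omega\covol\,\Phi(\Gamma_1(\omega),\ldots,\Gamma_r(\omega))\,d\nu(\omega)$$
for all expressions $\Phi$ in $r$ letters. If this is required only when $\Phi$
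is a product of letters, we speak of a {\it multiplicative model}. By
polarization, the latter means that all mixed multiplicities of the $\fa_i$ are
given by the integrals of the mixed covolumes.
\end{Def}

\begin{Th}\label{th-three}
Let $\kk$ be any field.
\begin{itemize}
\item[(i)] If $n=1$, every finite collection of $\fm$-primary ideals has a
convex model. If $n=2$, every such collection has a multiplicative model.
\item[(ii)] If $n\geq2$, there are three $\fm$-primary ideals in
$\kk[[x_1,\ldots,x_n]]$ with no convex model.
\item[(iii)] If $n\geq3$, there is a finite collection of $\fm$-primary ideals
in $\kk[[x_1,\ldots,x_n]]$ with no multiplicative model.
\end{itemize}
\end{Th}
\begin{proof}
(i) For $n=1$ take the half-lines $[v(\fa_i),\infty)$ with the weights $d_v$ of
Proposition \ref{prop-ideals}. For $n=2$ we may assume that $R$ is a complete
domain, since models can be added. By \cite{Lip78} we can take $Y$ regular in
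\eqref{eq-Ram}. The matrix $M=(-(F\cdot F'))$ is positive definite
\cite[Lemma 14.1]{Lip69}, with nonpositive entries off the diagonal. The vectors
$z_i=(\ord_F\fa_i)_F$ satisfy $e(\fa_i,\fa_j)=\langle z_i,Mz_j\rangle$, and the
entries $(L_i\cdot F)$ of $Mz_i$ are nonnegative.

We use a classical property of such matrices. For large $c$ we have $M=c(1-N)$,
where $N$ has nonnegative entries and spectrum in $[0,1)$. By the binomial
series, $M^{-1/2}$ has nonnegative entries. So the vectors $w_i=M^{-1/2}Mz_i$
are nonnegative, and $e(\fa_i,\fa_j)=\langle w_i,w_j\rangle$. The regions
$\Gamma_i(F)=w_{i,F}\,\Delta$, with the counting measure, form a multiplicative
model.

(ii) Put $q=2n$ and $\tau=1+1/q$, so that $\tau^{n-1}<2$. For a space $W$ of
linear forms let $\fa(W)=(W)^q+\fm^{q+1}$. In coordinates adapted to $W$ this is
a monomial ideal with Newton polyhedron $\Delta(\alpha)$, where $\alpha_j=q$ for
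the variables in $W$ and $\alpha_j=q+1$ for the others. Take
$$W_1=\langle x_2,x_3,\ldots,x_n\rangle,\quad
W_2=\langle x_1,x_3,\ldots,x_n\rangle,\quad W_3=\langle x_1+x_2\rangle,$$
and put $\fa_i=\fa(W_i)$ and $\fc=\fa_1+\fa_2+\fa_3$. Then
$e(\fa_1)=e(\fa_2)=\tau q^n$ and $e(\fa_3)=\tau^{n-1}q^n$. Any two of the $W_i$
span all linear forms. So for $i\neq j$ the ideal $\fa_i+\fa_j\subset\fm^q$
contains the $q$-th powers of a system of coordinates, and
$e(\fa_i+\fa_j)=e(\fc)=q^n$. Also $\fc^{q+1}\subset\fm^{q(q+1)}\subset\fa_i^q$,
so $e(\fa_i^q+\fc^{q+1})=e(\fa_i^q)$.

Suppose that a convex model exists, and put
$\Gamma=\Gamma_1\vee\Gamma_2\vee\Gamma_3$. Nested regions whose covolumes have
the same finite integral agree almost everywhere. Therefore
\begin{equation}\label{eq-forced}
\Gamma_i\vee\Gamma_j=\Gamma\ \ (i\neq j)\quad\text{and}\quad
\tau\Gamma\subset\Gamma_i\qquad\text{for almost every }\omega.
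\end{equation}
Integrating Lemma \ref{lem-three} and dividing by $q^n$, we get
$2(\tau-1)+(\tau^{n-1}-1)\leq\tau^n-1$. This says that $2\leq\tau^{n-1}$, a
contradiction.

(iii) Choose a complete flag through each $W_i$. Consider the collection
consisting of $\fm$ and the ideals $\fa(W)$ for the proper nonzero members $W$
of these flags. Suppose that it has a multiplicative model, with regions
$\Gamma_\fm$ and $\Gamma_W$. The two ends of a flag give the ideals $\fm^{q+1}$
and $\fm^q$. To them we assign $\tau\Gamma$ and $\Gamma$, where
$\Gamma=q\Gamma_\fm$. Put $\Gamma_i=\Gamma_{W_i}$. As in (ii), it suffices to
prove \eqref{eq-forced}.

Let $W'\subset W$ be consecutive members of a flag. By \eqref{eq-diag-mixed},
the numbers $e(\fa(W)^{[n-k]},\fa(W')^{[k]})$ coincide for $0\leq k\leq n-1$.
Since $n\geq3$, this includes $k=0,1,2$. By Corollary \ref{cor-inclusion},
$\Gamma_{W'}\subset\Gamma_W$ almost everywhere. Hence
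$\tau\Gamma\subset\Gamma_i\subset\Gamma$ almost everywhere.

For $i\neq j$ choose coordinates adapted to both $W_i$ and $W_j$. Every variable
lies in one of them, so \eqref{eq-diag-mixed} gives a $k$ with
$e(\fa_i^{[n-k]},\fa_j^{[k]})=q^n$. By monotonicity, almost everywhere
$$\covol(\Gamma)\leq\covol(\Gamma_i\vee\Gamma_j)\leq
CV(\Gamma_i^{[n-k]},\Gamma_j^{[k]}).$$
The outer terms both have integral $q^n/n!$. So $\Gamma_i\vee\Gamma_j=\Gamma$
almost everywhere, which completes the proof of \eqref{eq-forced}.
\end{proof}

\begin{Rem}
Two questions remain open here. For $n\geq2$, Theorem \ref{th-dense} shows that
a single pair of regions gives \eqref{eq-intro-main} to any prescribed accuracy
on finitely many expressions. We do not know whether a single pair can give it
exactly when $R$ is analytically irreducible. We also do not know the smallest
possible number of ideals in Theorem \ref{th-three}(iii).
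\end{Rem}

\begin{thebibliography}{Cut26}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, {\it A new capacity for
plurisubharmonic functions}. Acta Math. 149 (1982).

\bibitem[BLQ]{BLQ} H. Blum, Y. Liu, L. Qi, {\it Convexity of multiplicities of
filtrations on local rings}. Compos. Math. 160 (2024); arXiv:2208.04902.

\bibitem[Cut14]{Cut14} S. D. Cutkosky, {\it Asymptotic multiplicities of graded
families of ideals and linear series}. Adv. Math. 264 (2014).

\bibitem[Cut21]{Cut21} S. D. Cutkosky, {\it The Minkowski equality of
filtrations}. Adv. Math. 388 (2021); arXiv:2007.06025.

\bibitem[Cut26]{Cut26} S. D. Cutkosky, {\it Multiplicities of graded families of
ideals on Noetherian local rings}. arXiv:2603.06844.

\bibitem[CSS]{CSS} S. D. Cutkosky, P. Sarkar, H. Srinivasan, {\it Mixed
multiplicities of filtrations}. Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Est]{Est} A. Esterov, {\it Tropical varieties with polynomial weights
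and corner loci of piecewise polynomials}. Mosc. Math. J. 12 (2012);
arXiv:1012.5800.

\bibitem[Kat]{Katz} D. Katz, {\it Note on multiplicity}. Proc. Amer. Math. Soc.
104 (1988).

\bibitem[KK]{KK} K. Kaveh, A. G. Khovanskii, {\it Convex bodies and
multiplicities of ideals}. Proc. Steklov Inst. Math. 286 (2014);
arXiv:1302.2676.

\bibitem[KT]{KT} A. G. Khovanskii, V. Timorin, {\it On the theory of coconvex
bodies}. Discrete Comput. Geom. 52 (2014).

\bibitem[LT]{LT} M. Lejeune-Jalabert, B. Teissier, {\it Cl\^oture int\'egrale
des id\'eaux et \'equisingularit\'e}. Ann. Fac. Sci. Toulouse Math. 17 (2008).

\bibitem[Lip69]{Lip69} J. Lipman, {\it Rational singularities, with applications
to algebraic surfaces and unique factorization}. Publ. Math. IH\'ES 36 (1969).

\bibitem[Lip78]{Lip78} J. Lipman, {\it Desingularization of two-dimensional
schemes}. Ann. of Math. 107 (1978).

\bibitem[MA]{MA} {\it Monge-Amp\`ere invariants and the classification of
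plurisubharmonic singularities}. Preprint, arXiv:2612.27092.

\bibitem[Mat]{Mat} H. Matsumura, {\it Commutative ring theory}. Cambridge
University Press, 1986.

\bibitem[Ram]{Ram} C. P. Ramanujam, {\it On a geometric interpretation of
multiplicity}. Invent. Math. 22 (1973).

\bibitem[Ree]{Rees} D. Rees, {\it Degree functions in local rings}. Proc.
Cambridge Philos. Soc. 57 (1961).

\bibitem[RS]{RS} D. Rees, R. Y. Sharp, {\it On a theorem of B. Teissier on
multiplicities of ideals in local rings}. J. London Math. Soc. 18 (1978).

\bibitem[Roc]{Roc} R. T. Rockafellar, {\it Convex analysis}. Princeton
University Press, 1970.

\bibitem[Sch]{Sch} R. Schneider, {\it A Brunn-Minkowski theory for coconvex sets
of finite volume}. Adv. Math. 332 (2018); arXiv:1706.03573.

\bibitem[She]{She} G. C. Shephard, {\it Inequalities between mixed volumes of
convex sets}. Mathematika 7 (1960).

\bibitem[Tei]{Tei} B. Teissier, {\it Sur une in\'egalit\'e \`a la Minkowski pour
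les multiplicit\'es} (appendix to a paper of D. Eisenbud and H. Levine). Ann. of
Math. 106 (1977).

\end{thebibliography}
\end{document}
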